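\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\BA}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\chg}{\check{\mathfrak g}}
\newcommand{\chn}{\check{\mathfrak n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sK}{\mathsf K}
\newcommand{\se}{\mathsf e}
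\newcommand{\sff}{\mathsf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Instanton counting with twisted coefficients]{Instanton counting with twisted coefficients: local systems on (affine) zastava spaces and Whittaker vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple or an untwisted affine Lie algebra. Braverman identified the localized equivariant intersection cohomology of the zastava spaces of $\g$ with the universal Verma module over the Langlands dual algebra, the unit classes forming the Whittaker vector. We extend this theorem from constant coefficients to all irreducible local systems on the spaces of based maps. We classify these local systems and show that each family of them of finite order gives the universal Verma module over a ``metaplectic'' dual algebra, together with its Shapovalov form and its Whittaker vector. We also determine the cohomology before localization. Every affine Kac--Moody algebra arises in this way from ordinary instantons with a Borel structure along a line. In particular, $A_{2\ell}^{(2)}$ comes from a sign local system on symplectic instantons.
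\end{abstract}

\maketitle

\section{Introduction}

\subsection{The partition function}
Let $G$ be a simple simply connected complex group. Throughout the paper $\g$ is either its Lie algebra (the \emph{finite case}) or the corresponding untwisted affine Lie algebra (the \emph{affine case}). Let $\h$ be the Cartan subalgebra of $\g$, with simple coroots $\alpha_i$ and simple roots $\check\alpha_i$, $i\in I$. We order $I$ and put
\[
c_{ij}=\la\check\alpha_i,\alpha_j\ra,\qquad d_i=(\alpha_i,\alpha_i)/2,
\]
where the invariant form is normalized by $\min d_i=1$. Elements of $\Lambda^{\pos}=\bigoplus\ZZ_{\ge0}\alpha_i$ are written $\alpha=\sum m_i\alpha_i$, and $|\alpha|=\sum m_i$.

Let $X$ be the flag variety of $\g$ (Kashiwara's flag scheme in the affine case). Let $\cM^\alpha$ be the space of maps $\PP^1\to X$ of degree $\alpha$ taking $\infty$ to the base point. In the affine case it classifies framed $G$-bundles on $\PP^2$ with a Borel reduction along a line. It is smooth, and it is open and dense in an affine variety $Z^\alpha$, the \emph{zastava space} of \cite{FFKM} or the parabolic Uhlenbeck space of \cite{BFG}. These spaces carry an action of $\TT=H\times\CC^*$. Here $H$ is the torus whose character lattice is the root lattice of $\g$, and $\CC^*$ rotates $\PP^1$. We denote the equivariant parameters by $(a,\hbar)$ and regard $a$ as an element of $\h$.

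The main theorem of Braverman \cite{B} says that the localized $\TT$-equivariant intersection cohomology of $\bigsqcup Z^\alpha$ is the Verma module with lowest weight $\frac a\hbar+\rho$ over the Langlands dual algebra $\chg$. The Poincar\'e pairing becomes the Shapovalov form, and the unit classes add up to the Whittaker vector. Consequently the partition function $\sum\q^\alpha\int_{Z^\alpha}1$ is a Whittaker matrix coefficient.

The spaces $\cM^\alpha$ are not simply connected, so the constant sheaf is only one of many possible coefficient systems. Our purpose is to prove the theorem for all of them.

\subsection{Local systems on the spaces of maps}\label{SS:loc}
The open cell of $X$ centred at the base point is a (pro)unipotent group $U$. Thus $f\in\cM^\alpha$ is a rational map from $\PP^1$ to $U$ with $f(\infty)=1$. Let $Q_i(x)$ be the monic polynomial of degree $m_i$ which defines the pull-back of the $i$-th Schubert divisor. The composition of $f$ with the $i$-th simple character $U\to\BA^1$ is $R_i/Q_i$, where $\deg R_i<m_i$. We choose signs so that $x$ has weight $\hbar$ and this character has weight $\check\alpha_i(a)$. Put
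\[
\Phi_i=(-1)^{\binom{m_i}2}\prod_{Q_i(w)=0}R_i(w),\qquad
\Phi_{ij}=\prod_{Q_i(w)=Q_j(w')=0}(w-w')\quad(i<j).
\]
For $\xi\in\CC^*$ let $\sK_\xi$ be the rank one local system on $\CC^*$ with monodromy $\xi$, trivialized at $1$. Let $\sK_\xi(\phi)$ be its pull-back under an invertible function $\phi$. We call $\zeta=(\zeta_i)\in(\CC^*)^I$ \emph{admissible} if $\zeta_i^{c_{ij}}=\zeta_j^{c_{ji}}$ for all $i,j$, and we denote this number by $\zeta_{ij}$.

\begin{Thm}\label{T:loc}
\begin{enumerate}
\item If $\zeta$ is admissible, then $\bigotimes_i\sK_{\zeta_i}(\Phi_i)\otimes\bigotimes_{i<j}\sK_{\zeta_{ij}}(\Phi_{ij})$ extends to a local system $\cL^\alpha_\zeta$ on $\cM^\alpha$.
\item If all $m_i$ are positive, then every irreducible local system on $\cM^\alpha$ is isomorphic to $\cL^\alpha_\zeta$ for a unique admissible $\zeta$.
\item The function $\Phi^\alpha=\prod_i\Phi_i^{d_i}\prod_{i<j}\Phi_{ij}^{(\alpha_i,\alpha_j)}$ is invertible on $\cM^\alpha$.
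\end{enumerate}
\end{Thm}

Part (3) is not new: $\Phi^\alpha$ is the boundary equation of \cite{BF,BDF}. We include it because it has the same proof.

\subsection{The twisted dual Lie algebra}\label{SS:dual}
The monodromy of $\cL^\alpha_\zeta$ along the $i$-th fundamental c\mbox{o}character of $H$ is $\zeta_i^{m_i}$. Monodromy along the orbits of a connected group acts trivially on cohomology. Hence $\IH^*(Z^\alpha,\cL_\zeta^\alpha)$ and its version with compact supports vanish unless $\zeta_i^{m_i}=1$ for all $i$. If one $\zeta_i$ has infinite order then all do, and only $\alpha=0$ survives.

We therefore assume that each $\zeta_i$ has finite order $n_i$, and we put
\[
\gamma_i=n_i\alpha_i,\qquad h_i=\check\alpha_i/n_i,\qquad \Lambda_\zeta=\bigoplus\ZZ_{\ge0}\gamma_i .
\]
By admissibility the numbers $\la h_i,\gamma_j\ra$ are integers. Let $\chg_\zeta$ be the Kac--Moody algebra with Cartan subalgebra $\h^*$, simple roots $\gamma_i$ and simple coroots $h_i$. With $d=\max d_i$, the possibilities are as follows.

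a) We have $\zeta_i=\xi^{d_i}$, where $\xi$ has order $n$. Then $\chg_\zeta\simeq\chg$ if $n$ is prime to $d$, and $\chg_\zeta\simeq\g$ if $d$ divides $n$.

b) In type $C_\ell^{(1)}$ (including $A_1^{(1)}$), and in no other type, one may in addition change the sign of $\zeta_0$, where $0$ is the affine vertex. For instance, $\zeta=(-1,1,\dots,1)$ gives $\chg_\zeta=A_{2\ell}^{(2)}$.

Thus every affine Kac--Moody algebra is of the form $\chg_\zeta$.

\subsection{The result}
We show that the theorem of \cite{B} holds for every $\zeta$, with $\chg$ replaced by $\chg_\zeta$ (Theorem~\ref{T:main}). The original statement is the case $\zeta=1$. A twisted sheaf has no unit class, but its lowest cohomology group is a line, and these lines contain the Whittaker vector. We also compute the cohomology without localization and the stalks of the twisted IC sheaves.

Here is the idea of the proof. In \cite{B} the module is recognized by its character, which was known from \cite{FFKM,BFG}. In the twisted affine case no such formula is available. Instead we show geometrically that the module is generated by its lowest vector. The Poincar\'e pairing then forces it to be irreducible, and the character formula follows.

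\subsection{Connection with earlier work}
The theorem of \cite{B} has been extended to parabolic subgroups in type $A$ \cite{BFFR} and to the Uhlenbeck spaces of simply laced groups \cite{BFN}. There are also versions in $K$-theory \cite{BF} and with adjoint matter \cite{Ne}. None of these involves a nontrivial local system.

In the finite case $\chg_\zeta$ is the Lie algebra of the twisted dual group of Finkelberg and Lysenko \cite{FL}, and the twisted IC stalks were computed by Lysenko \cite{Ly}. Metaplectic dual root data of Kac--Moody groups appear in the $p$-adic work of Patnaik and Pusk\'as \cite{PP}. For $\zeta=1$ in the finite case, the non-localized statement is a zastava analogue of a theorem of Ginzburg and Riche \cite{GR}. The relation between $A_{2\ell}^{(2)}$ and the discrete theta angle of symplectic gauge theory was found on physical grounds by Tachikawa \cite{Ta}. To our knowledge Theorem~\ref{T:main} is new for every $\zeta\neq1$, and so is the formula for the stalks in the twisted affine case.

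Several of our arguments adapt known ones. The operators are modelled on \cite[\S4]{FFKM} and on Vasserot's hyperplane sections \cite{Va}. Proposition~\ref{P:sym} follows the method of \cite{BFGM}. Lemma~\ref{L:crystal} is a form of the crystal of \cite[\S\S14--15]{BFG}, and we use it as in the theory of perfect bases (cf.\ \cite{BKK}). We treat only the Borel case, with complex coefficients.

\subsection{Organization of the paper}
Section~\ref{S:ih} contains the geometric preliminaries. The main theorem is stated in Section~\ref{S:main}. Section~\ref{S:sl2} deals with $SL(2)$, and Section~\ref{S:action} with the general case. Theorem~\ref{T:loc} is proved in Section~\ref{S:loc}, using only \S\S\ref{SS:Z}--\ref{L:crystal}.

\section{Zastava spaces and their equivariant cohomology}\label{S:ih}

\subsection{Recollections}\label{SS:Z}
We use the following facts. For the finite case see \cite{FFKM,BFGM}, and for the affine case see \cite[\S\S9--11, 15]{BFG}. In the affine case $\BA^1$ is the line $y=0$ in the plane $\BA^2$ with coordinates $(x,y)$, and $K$ is the minimal positive imaginary coroot.

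(Z1) The variety $Z^\alpha$ is irreducible of dimension $2|\alpha|$. Its points are sums $f+\sum\beta_kp_k$ of total degree $\alpha$, consisting of a based map $f$ (the \emph{saturation}) and a \emph{defect} supported at distinct points $p_k$. Either $p_k\in\BA^1$ and $0\ne\beta_k\in\Lambda^{\pos}$, or we are in the affine case, $p_k\in\BA^2\setminus\BA^1$ and $\beta_k\in\ZZ_{>0}K$. We call points of the second kind \emph{outer}. Fixing the multiplicities and the kinds of the points gives a stratification. Adding a defect on the line is a finite morphism $Z^\alpha\times\BA^1\to Z^{\alpha+\beta}$.

(Z2) The $Q_i$ define a morphism $\pi$ from $Z^\alpha$ to the space $\BA^\alpha$ of coloured divisors on $\BA^1$. It \emph{factorizes}: over pairs of disjoint divisors, $Z^{\alpha+\beta}$ becomes $Z^\alpha\times Z^\beta$, compatibly with defects and with the principal parts of the $R_i/Q_i$. A cocharacter of $H$ contracts $Z^\alpha$ along the fibres of $\pi$ onto a section $s$. The only $\TT$-fixed point is $s(\alpha\cdot0)$, and $Z^\alpha$ is a cone with this vertex.

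(Z3) Let $\cF^\alpha=\pi^{-1}(\alpha\cdot0)$. Then $\cM^\alpha\cap\cF^\alpha$ has pure dimension $|\alpha|$.

(Z4) The points having a defect on the line form the support of a Cartier divisor. Its components $\partial_i$ are the images of the maps adding $\alpha_ix$.

\begin{Lem}\label{L:move}
The normalization of $Z^\alpha$ is homeomorphic to $Z^\alpha$. Given $z=f+\sum\beta_kp_k$, the normalization has an automorphism $g$, homotopic to the identity, with the following properties.
\begin{enumerate}
\item It acts separately on saturations and on defects, fixing the line $\BA^1$ pointwise.
\item The $x$-coordinates of the points $gp_k$ are distinct and lie outside $\pi(gf)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Two kinds of additive one-parameter groups act on all the $\cM^\alpha$. These are the simple root subgroups fixing the base point of $X$ and, in the affine case, the shears $(x,y)\mapsto(x+cy,y)$. In the finite case they act on $Z^\alpha$ and preserve defects.

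In the affine case $Z^\alpha$ is the closure of $\cM^\alpha$ in the product of the Uhlenbeck space of $G$ and the scheme of based quasi-maps. The Uhlenbeck space is itself defined by quasi-maps in all directions \cite[\S\S4, 9]{BFG}. On a regular scheme, a map defined outside codimension two extends to a quasi-map. Hence a $\CC((t))$-point of $\cM^\alpha$ has a limit in $Z^\alpha$ exactly when the framed parabolic bundle extends over the special fibre outside a finite subset of $\BA^2$. This subset contains the defect of the limit, and the special fibre of the extension gives its saturation.

The last condition is preserved by both kinds of groups, since a root subgroup only reglues the bundle at infinity. A function on $\cM^\alpha$ extends to the normalization if and only if it is bounded on all such points. So the groups act on the normalization. They transform the saturation and the support of the defect in the evident way, and they preserve multiplicities by continuity.

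A general shear separates the $x$-coordinates. The complement of the open cell is the zero set of an extremal vector in an irreducible integrable module of sections, and the translates of this vector under our root subgroups span that module. Therefore a general product of elements of these subgroups moves any given finite subset of $X$ into the open cell. This gives $g$.

Finally, factorization at $gz$ reduces the bijectivity of the normalization to points $\beta p\in Z^\beta$. If $p\in\BA^1$, this point is a translate of the vertex. If $p$ is outer, then $Z^\beta$ coincides near $\beta p$ with the Uhlenbeck space of $G$, and $\beta p$ is a translate of the vertex of that space. An irreducible cone is unibranch at its vertex.
\end{proof}

From now on $Z^\alpha$ is replaced by its normalization. By the lemma and (Z2), a neighbourhood of $f+\sum\beta_kp_k$ is a product of neighbourhoods of $f\in\cM^{\deg f}$ and of $\beta_kp_k\in Z^{\beta_k}$. We call this a \emph{chart}. Note that $(Q_i,R_i)$ identifies $Z^{k\alpha_i}$ with $\BA^{2k}$, and identifies $\cF^{k\alpha_i}$ with the space of polynomials $R$ of degree $<k$.

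\subsection{The central fibre}
Let $v_j$ be the highest vector of the $j$-th fundamental representation, of weight $\omega_j$. Let $u_i(t)\in U$ be the $i$-th simple root subgroup, and write $u_i(t)v_i=v_i+tv_i'$. A based quasi-map is a rational map $f$ to $U$ together with polynomials $Q_j$ such that the vectors $Q_jfv_j$ are regular on $\BA^1$. Their zeros form the defect. Any rational map to $U$ becomes based after left multiplication by a unique polynomial map, and this does not affect the zeros. We make this normalization tacitly.

Let $\cY_i^\alpha\subset Z^\alpha$ be the open set where all defect multiplicities are multiples of $\alpha_i$. The charts show that it is smooth and coincides with the variety of based quasi-maps with such defect. The vector $v_i\wedge v_i'$ is a highest vector of weight $-\sum_{j\ne i}c_{ij}\omega_j$. Hence $fv_i$ and $fv_i'$ generically span a rank two subbundle $\cE$ on $\cY^\alpha_i\times\BA^1$. It has the section $\sigma=Q_ifv_i$.

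For $z\in\cY_i^\alpha\cap\cF^\alpha$ choose $c$ so that $\sigma_1=x^cfv_i'$ is regular and nonzero at $x=0$. Let $\eps_i(z)\ge0$ be the order of vanishing of $\sigma\wedge\sigma_1$ at $0$. It differs from the pole order $c$ by a constant depending only on $\alpha$. So the sets $\{\eps_i\ge k\}$ are open in $\cF^\alpha$, and they are empty for large $k$. Adding the defect $\alpha_i\cdot0$ raises $\eps_i$ by one. Put $\cF^\alpha_{i,k}=\{\eps_i=k\}$, and note that $\cF^\alpha_{i,0}\subset\cM^\alpha$.

\begin{Lem}\label{L:crystal}
\begin{enumerate}
\item There is an isomorphism $\cF^\alpha_{i,k}\simeq\cF^{\alpha-k\alpha_i}_{i,0}\times\cF^{k\alpha_i}$ under which $(f_0,0)$ corresponds to $f_0+k\alpha_i\cdot0$. The defect of a point is that of its second component.
\item Near $(f_0,0)$ there is a holomorphic submersion $\psi:\cY^\alpha_i\to Z^{k\alpha_i}$ which preserves defects and is the identity on $\{f_0\}\times\cF^{k\alpha_i}$.
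\item If $\alpha\neq0$, then each irreducible component of $\cM^\alpha\cap\cF^\alpha$ meets $\{\eps_i\ge1\}$ for some $i$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) There is a unique expression $\sigma=x^k\sigma_0+R\sigma_1$ in which $R$ is a polynomial of degree $<k$ and $(\sigma_0,\sigma_1)$ is a frame of $\cE$ near $0$. Put $f_0=f\,u_i(-x^{c-m_i}R)$. Then $x^{m_i-k}f_0v_i=\sigma_0$, while $fv_i'$ and $fv_j$ ($j\ne i$) are unchanged. So $f_0\in\cF_{i,0}^{\alpha-k\alpha_i}$. The same formula recovers $f$ from $(f_0,R)$, and the defect is given by the common zeros of $x^k$ and $R$.

(2) Extend $(\sigma_0,\sigma_1)$ from $\{f_0\}\times\cF^{k\alpha_i}$ to a local holomorphic frame of $\cE$. By Weierstrass preparation, $\sigma$ has coordinates $(Q,R')$ up to a unit, where $Q$ is monic of degree $k$. Set $\psi=(Q,R'\bmod Q)$.

It remains to see that $\psi$ is a submersion. The projection to $Z^{k\alpha_i}$ in a chart is given by the same rule for another frame, which comes from the open cell. A change of frame does not affect the locus $R=0$. On the normal space to this locus at $Q=x^k$, it multiplies $R$ by a unit of $\CC[x]/(x^k)$. So $\psi$ is a local isomorphism on the factor $Z^{k\alpha_i}$ of the chart.

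(3) The closure of the component contains the vertex. By (Z3) and (Z4) it meets $\bigcup\partial_i$ in dimension $|\alpha|-1$. The points of $\cF^\alpha$ with defect $\beta\ne0$ on the line and total outer defect $bK$ form a set of dimension at most $|\alpha|-|\beta|-b(|K|-1)$, and $|K|\geq2$. So the closure contains a point whose defect is exactly $\alpha_i\cdot0$ for some $i$. This point lies in the open set $\{\eps_i\ge1\}$.
\end{proof}

\subsection{The sheaves}\label{SS:sheaves}
Fix $\zeta$ as in \S\ref{SS:dual}. Let $\IC^\alpha=\IC^\alpha_\zeta$ be the intermediate extension of $\cL_\zeta^\alpha[2|\alpha|]$ to $Z^\alpha$.

If $Q_i$ has simple roots $w_r$, and $y_r$ are the residues of $R_i/Q_i$, then $\Phi_i=\prod y_r\prod_{r<r'}(w_r-w_{r'})^2$. Hence factorization identifies $\IC^{\alpha+\beta}$ with $(\IC^\alpha\boxtimes\IC^\beta)\otimes\cT$. Here $\cT$ is the product of the local systems $\sK_{\zeta_i}((w-w')^2)$ and $\sK_{\zeta_{ij}}(w-w')$ over all pairs having one point in each divisor. Now $\sK_\xi(\phi^N)$ is canonically trivial when $\xi^N=1$. So $\cT$ is canonically trivial on any stratum where the multiplicities of one of the divisors lie in $\Lambda_\zeta$. These trivializations are compatible with one another and with permutations of the points.

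Let $\Sigma$ be a stratum with $r$ defect points. The charts show that $\IC^\alpha$ is locally constant along $\Sigma$. Applying the strict support conditions to each of the $r$ factors, we get
\begin{equation}\label{E:bound}
i_\Sigma^*\IC^\alpha\in D^{\le-\dim\Sigma-r},\qquad i_\Sigma^!\IC^\alpha\in D^{\ge-\dim\Sigma+r}.
\end{equation}
Suppose that $r_0$ of the points lie on the line, $r_1$ are outer, and the saturation has degree $\alpha'$. Then $\dim\Sigma=2|\alpha'|+r_0+2r_1$, while $\dim\Sigma\cap\cF^\alpha\le|\alpha'|+r_1$. So for any locally closed $S\subset\Sigma\cap\cF^\alpha$,
\begin{equation}\label{E:top}
H^k_c(S,\IC^\alpha)=0\quad\text{for }k>-2r_0-r_1 .
\end{equation}

\begin{Prop}\label{P:sym}
There is a vector space $N=\bigoplus N_\gamma$, graded by $\Lambda_\zeta\setminus0$, such that
\[
s^!\IC^\alpha=\pi_!\IC^\alpha\simeq\bigoplus_r\Big(\bigoplus_{\beta_1+\dots+\beta_r=\alpha}\mathrm{add}_*\CC_{\BA^r}\otimes N_{\beta_1}\otimes\dots\otimes N_{\beta_r}\Big)^{S_r},
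\]
where $\mathrm{add}(x_1,\dots,x_r)=\sum\beta_kx_k$. In particular, $H_c^*(\cF^\alpha,\IC^\alpha)=\Sym(N)_\alpha$ lies in degree $0$, and $H^*_c(Z^\alpha,\IC^\alpha)\simeq\Sym(N[-2])_\alpha$.
\end{Prop}

\begin{proof}
The first equality is the contraction principle. Apply Braden's theorem on hyperbolic restriction \cite{Bra} to the normalization of $Z^\alpha$ in the finite covering defined by $\cL^\alpha_\zeta$. It shows that $s^!\IC^\alpha$ is a direct sum of shifted simple perverse sheaves. By factorization they are constructible for the diagonal stratification.

Write the part supported on the main diagonal $\Delta$ as $N_\alpha\otimes\CC_\Delta$. By \eqref{E:bound}, $N_\alpha$ lies in degrees $\ge0$. By \eqref{E:top}, it lies in degrees $\le0$. It vanishes for $\alpha\notin\Lambda_\zeta$ by \S\ref{SS:dual}.

By factorization, the summands supported exactly on the closure of a stratum $\{\sum\beta_kx_k\}$ come from the local system with fibre $\bigotimes N_{\beta_k}$. Its monodromy permutes the factors, since $\cT$ is trivialized. The map $\mathrm{add}$ is finite, so the intermediate extension is as stated.
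\end{proof}

\subsection{Equivariant cohomology}\label{SS:equiv}
Let $\cA=H_\TT^*(pt)=\CC[a,\hbar]$, and let $\cK$ be its field of fractions. For $\alpha\in\Lambda_\zeta$ the local system $\cL_\zeta^\alpha$ is trivial on $\TT$-orbits, so $\IC^\alpha_\zeta$ is equivariant. Its Verdier dual is $\IC^\alpha_{\zeta^{-1}}$. By Proposition~\ref{P:sym} the ordinary cohomology is even. Therefore $H^*_{c,\TT}(Z^\alpha,\IC^\alpha_\zeta)$ and $H^*_\TT(Z^\alpha,\IC^\alpha_{\zeta^{-1}})$ are mutually dual free $\cA$-modules. Put
\[
\IH^\alpha_\zeta=H^*_\TT(Z^\alpha,\IC_\zeta^\alpha)\otimes_\cA\cK,\qquad \IH_\zeta=\bigoplus_{\alpha\in\Lambda_\zeta}\IH_\zeta^\alpha .
\]
There is only one fixed point, so forgetting supports is an isomorphism over $\cK$. We obtain a perfect Poincar\'e pairing $\la\cdot,\cdot\ra^\alpha$ between $\IH^\alpha_\zeta$ and $\IH^\alpha_{\zeta^{-1}}$.

\section{The main result}\label{S:main}

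\subsection{Verma modules and Whittaker vectors}
Let $e_i,f_i$ be the Chevalley generators of $\chg_\zeta$, and let $\chn_\zeta$ be the subalgebra generated by the $e_i$. Choose $\rho_\zeta\in\h$ with $h_i(\rho_\zeta)=1$ for all $i$, and put
\[
\lambda=\frac a\hbar+\rho_\zeta .
\]
Let $M(\lambda)$ be the Verma module over $\chg_\zeta\otimes\cK$ with lowest vector $v_\lambda$. We have $2(\lambda-\rho_\zeta,\alpha)+(\alpha,\alpha)\ne0$ for all nonzero $\alpha\in\Lambda_\zeta$. So $M(\lambda)$ is irreducible by the Casimir argument \cite[Ch.~9]{Kac}.

The Shapovalov form on $M(\lambda)$ is determined by the conditions that $e_i$ and $f_i$ are adjoint and that $v_\lambda$ has norm $1$. The \emph{Whittaker vector} $w=\sum w_\alpha$ is the unique element of the completion with $w_0=v_\lambda$ and $f_iw=w/\hbar$ for all $i$.

For $\alpha\in\Lambda_\zeta$ put $\hgt\alpha=\sum m_i/n_i$. Let $\la\cdot,\cdot\ra$ be the direct sum of the pairings $(-1)^{\hgt\alpha}\la\cdot,\cdot\ra^\alpha$. Note that $\chg_{\zeta^{-1}}=\chg_\zeta$.

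\begin{Thm}\label{T:main}
Let $\g$ be simple or untwisted affine, and let $\zeta$ be an admissible collection of roots of unity. Then $\chg_\zeta$ acts on $\IH_\zeta$ by correspondences, with the following properties.
\begin{enumerate}
\item $\IH^\alpha_\zeta$ is the weight space of weight $\lambda+\alpha$.
\item The operators $e_i$ and $f_i$ are adjoint for the pairing $\la\cdot,\cdot\ra$ between $\IH_\zeta$ and $\IH_{\zeta^{-1}}$.
\item There is an isomorphism $\IH_\zeta\simeq M(\lambda)$ taking $1\in\IH^0_\zeta$ to $v_\lambda$. Thus $\la\cdot,\cdot\ra$ is the Shapovalov form.
\item The lowest nonzero group $H^k_\TT(Z^\alpha,\IC_\zeta^\alpha)$ is a line, and it has $k=-2\hgt\alpha$. Let $1^\alpha_\zeta$ be its generator normalized by factorization (see \S\ref{SS:whit}); for $\zeta=1$ this is the unit class. Then $\sum1_\zeta^\alpha$ is the Whittaker vector.
\item The lattice $\bigoplus H^*_{c,\TT}(Z^\alpha,\IC_\zeta^\alpha)\subset M(\lambda)$ is spanned over $\cA$ by the vectors $(\hbar\xi_1)\cdots(\hbar\xi_r)v_\lambda$ with $r\geq 0$ and $\xi_k\in\chn_\zeta$. The lattice $\bigoplus H^*_\TT(Z^\alpha,\IC_\zeta^\alpha)$ is its dual for the Shapovalov form.
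\end{enumerate}
\end{Thm}

\begin{Cor}\label{C:stalk}
The stalk of $\IC^\alpha_\zeta$ at the vertex of $Z^\alpha$ is isomorphic to the component of weight $\alpha$ in $\Sym(\chn_\zeta[2])$.
\end{Cor}

\begin{proof}
By part (3) and Proposition~\ref{P:sym}, $\Sym(N)$ and $\Sym(\chn_\zeta)$ have the same character. Hence so do $N$ and $\chn_\zeta$. The stalk is dual to $H_c^*(Z^\alpha,\IC^\alpha_{\zeta^{-1}})$.
\end{proof}

\subsection{The quadratic Toda Hamiltonian}
Define the twisted partition function by
\[
\cZ_\zeta=\sum_{\alpha\in\Lambda_\zeta}\q^\alpha\la1^\alpha_\zeta,1^\alpha_{\zeta^{-1}}\ra^\alpha .
\]
Let $\nabla^2$ be the Laplacian, so that $\nabla^2\q^\mu=(\mu,\mu)\q^\mu$ for $\mu\in\h$.

\begin{Cor}
The function $\cZ_\zeta$ is the Whittaker matrix coefficient $\sum(-1)^{\hgt\alpha}\q^\alpha\la w_\alpha,w_\alpha\ra$ of $\chg_\zeta$. It satisfies the Toda equation (non-stationary in the affine case)
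\[
\Big(\hbar^2\nabla^2-\sum_i(\gamma_i,\gamma_i)\q^{\gamma_i}\Big)\q^{a/\hbar}\cZ_\zeta=(a,a)\,\q^{a/\hbar}\cZ_\zeta .
\]
\end{Cor}

\begin{proof}
The first assertion follows from (3) and (4). For the second, apply the Casimir operator to $w_\alpha$ and pair the result with $w_\alpha$. The lowering operators for non-simple roots kill $w$, so
\[
\Big(\frac{2(a,\alpha)}\hbar+(\alpha,\alpha)\Big)\la w_\alpha,w_\alpha\ra+\frac1{\hbar^2}\sum_i(\gamma_i,\gamma_i)\la w_{\alpha-\gamma_i},w_{\alpha-\gamma_i}\ra=0 .\qedhere
\]
\end{proof}

\section{Example: $G=SL(2)$}\label{S:sl2}

In this section $\g=\mathfrak{sl}(2)$ and $\zeta$ has order $n$. We write $k$ for $k\alpha_1$ and $a$ for $\check\alpha_1(a)$. For general $\g$, the results apply to the spaces $Z^{k\alpha_i}$.

\subsection{The spaces and the sheaves}
We have $Z^k=\{(Q,R)\}=\BA^{2k}$, and $\Phi$ is the resultant up to sign. On $\cF^k$ it equals $\pm R(0)^k$. By \eqref{E:top},
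\[
H^0_c(\cF^k,\IC^k)=H_c^{2k}(\BA^{k-1}\times\CC^*,\CC\boxtimes\sK_{\zeta^k}).
\]
This is a line if $n$ divides $k$, and zero otherwise. So in Proposition~\ref{P:sym} the space $N=N_n$ is a line. The sheaf $s^!\IC^k$ vanishes unless $k=ln$, and in that case it is the constant sheaf on $\Sym^l\BA^1=\{Q=P^n\}$. (The cohomology of the cyclic coverings of $\cM^k$ was studied by Segal and Selby \cite{SS}.)

\begin{Lem}\label{L:trace}
Let $\iota:\BA^l\to Z^{ln}$ send $(x_1,\dots,x_l)$ to the pure defect $\sum nx_k$. Any nonzero germ at the vertex of a morphism $\iota_*\CC\to\IC^{ln}$ induces an isomorphism from $\CC$ to the costalk of $\IC^{ln}|_{\cF^{ln}}$ at the vertex.
\end{Lem}

\begin{proof}
The germ factors through $s^!\IC^{ln}=\CC_{\Sym^l\BA^1}$. So it is a nonzero multiple of the trace map, which is multiplication by $l!$ on the stalks at the origin. By the contraction principle, the stalk of $s^!\IC^{ln}$ maps isomorphically to the costalk in question.
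\end{proof}

\subsection{The basic morphisms}\label{SS:basic}
Let $i_D$ be the embedding of a Cartier divisor $D$. Its class in cohomology with supports in $D$ defines, on any complex, a Gysin morphism $\kappa_D:i_D^*[-2]\to i_D^!$. The composition of $\kappa_D$ with the canonical morphism $\mathrm{can}:i_D^!\to i_D^*$ is multiplication by $c_1(D)$.

Take $D=\Div\Phi\subset Z^n$, so that $c_1(D)=n(a+n\hbar)$. Let $\Delta\subset D$ be the line of pure defects $nx$. Every other point of $D$ has a defect multiplicity strictly between $0$ and $n$, so $\IC^n$ has zero stalk and costalk there. Hence we can choose an isomorphism
\[
\se:\CC_\Delta\xrightarrow{\ \sim\ }i_D^!\IC^n_\zeta .
\]
Make such a choice also for $\zeta^{-1}$ (the same one if $\zeta=\zeta^{-1}$), and denote its Verdier dual by
\[
\sff:i_D^*\IC_\zeta^n\xrightarrow{\ \sim\ }\CC_\Delta[2].
\]
Then $\kappa_D=c\,\se\sff$ for a scalar $c$, and $c\ne0$ because $c_1(D)\neq0$. We rescale our choices so that
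\begin{equation}\label{E:norm}
\kappa_D=n^2\,\se\sff,\qquad\text{equivalently}\qquad \sff\circ\mathrm{can}\circ\se=\frac an+\hbar .
\end{equation}
By duality the same relation holds for $\zeta^{-1}$. For $n=1$ we take for $\sff$ the usual restriction map.

\section{Construction of the action}\label{S:action}

\subsection{Plan of the proof}
We prove Theorem~\ref{T:main} in five steps.
\begin{itemize}
\item Step 1: extend $\se$ and $\sff$ to all degrees.
\item Step 2: compute their commutators.
\item Step 3: show that the lowest vector generates $\IH_\zeta$.
\item Step 4: find the Whittaker vector.
\item Step 5: determine the lattices.
\end{itemize}

\subsection{Step 1}\label{SS:step1}
Let $\iota:Z^\alpha\times\BA^l\to Z^\beta$ add the defect $\gamma_{i_1}x_1+\dots+\gamma_{i_l}x_l$, and put $\cH=\RHom(\IC^\alpha\boxtimes\CC,\iota^!\IC^\beta)$. Stratify the source by the strata of $Z^\alpha$ and by coincidences of points.

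Consider a stratum $\Sigma$ lying over a stratum of dimension $p$ with $r$ defect points. Suppose the $x_k$ occupy $r'$ further points. Then $\dim\Sigma=p+r'$, and $\Sigma$ is \'etale over a stratum of $Z^\beta$ with $r+r'$ defect points. By \eqref{E:bound}, $i_\Sigma^*(\IC^\alpha\boxtimes\CC)$ lies in degrees $\le-p-r$, and $i_\Sigma^!\iota^!\IC^\beta$ lies in degrees $\ge-p+r$. So $i_\Sigma^!\cH$ lies in degrees $\ge2r$. We conclude:

\smallskip
$(*)$ \emph{Morphisms $\IC^\alpha\boxtimes\CC\to\iota^!\IC^\beta$ form a sheaf. Over any open set, they extend uniquely from its intersection with $\cM^\alpha\times\BA^l$. For $\alpha\in\Lambda_\zeta$, global morphisms lift uniquely to the equivariant category.}
\smallskip

Now let $l=1$, and let $\iota=\iota_i$ add $\gamma_ix$. By the charts and \S\ref{SS:basic}, both complexes restrict on $\cM^\alpha\times\BA^1$ to rank one local systems in degree $-2|\alpha|$. On the locus $x\notin\pi(z)$ they are identified by $\mathrm{id}\boxtimes\se$, using factorization and the trivialization of $\cT$. An isomorphism of local systems on a smooth variety extends from a dense Zariski open set. By $(*)$ we obtain a morphism $\se_i$, and by dualizing the morphism for $\zeta^{-1}$ we obtain $\sff_i$:
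\[
\se_i:\IC^\alpha\boxtimes\CC\to\iota_i^!\IC^{\alpha+\gamma_i},\qquad
\sff_i:\iota_i^*\IC^{\alpha+\gamma_i}\to\IC^\alpha\boxtimes\CC[2].
\]
They equal $\mathrm{id}\boxtimes\se$ and $\mathrm{id}\boxtimes\sff$ wherever $x\notin\pi(z)$. The charts show that they are isomorphisms on the larger open set
\[
\Omega=\{(z,x):x\in\BA^1\text{ is not a defect point of }z\}.
\]

Since $H^*_\TT(\BA^1)=\cA$, these morphisms induce operators $E_i:\IH_\zeta^\alpha\to\IH_\zeta^{\alpha+\gamma_i}$ and $F_i:\IH_\zeta^{\alpha+\gamma_i}\to\IH_\zeta^\alpha$. We set
\[
e_i=-E_i,\qquad f_i=F_i/\hbar,
\]
and let $\h^*$ act on $\IH^\alpha_\zeta$ by $\lambda+\alpha$. Duality and the formula $\int_{\BA^1}1=1/\hbar$ give $\la E_iv,v'\ra^{\alpha+\gamma_i}=\hbar^{-1}\la v,F_iv'\ra^\alpha$. This proves parts (1) and (2).

\subsection{Step 2}
We claim that on $\IH^\alpha_\zeta$,
\begin{equation}\label{E:comm}
F_jE_i-E_iF_j=\delta_{ij}\big(h_i(a+\hbar\alpha)+\hbar\big).
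\end{equation}
Equivalently, $[e_i,f_j]=\delta_{ij}h_i$.

Put $\beta=\alpha+\gamma_i$ and $P_i=\IC^{\beta-\gamma_i}\boxtimes\CC[1]$, and define $P_j$ likewise. All three terms of \eqref{E:comm} come from elements of
\[
\Hom_\TT(\iota_{i*}P_i,\iota_{j*}P_j[2])=H^2_\TT(W,\cH'),\qquad\cH'=\RHom(p_1^*P_i,p_2^!P_j).
\]
Here $W=\{(z,x,z',x'):z+\gamma_ix=z'+\gamma_jx'\}$, with its two projections $p_1,p_2$. We prove the identity in this group.

The variety $W$ contains two disjoint open sets. The first is
\[
W^\circ=\cM^{\beta-\gamma_i-\gamma_j}\times\{x\ne x'\}.
\]
The second, present only for $i=j$, is the diagonal copy of $\Omega$.

Let $k$ be the number of defect points of $z$, increased by one if $x$ is among them. Define $k'$ in the same way from $(z',x')$. By \eqref{E:bound}, the restriction of $p_1^*P_i$ to a stratum $\Sigma$ of $W$ lies in perverse degrees $\le-k$, and the corestriction of $p_2^!P_j$ lies in perverse degrees $\ge k'$. Thus $i_\Sigma^!\cH'$ lies in degrees $\ge k+k'$. Outside $W^\circ\cup\Omega$ we have $k+k'\ge4$:
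\begin{itemize}
\item If $x=x'$, this is a defect point of both $z$ and $z'$, so $k,k'\ge2$.
\item If $x\ne x'$, then $z=z''+\gamma_jx'$ and $z'=z''+\gamma_ix$, where $z''$ has a defect point $p$. For $p\ne x,x'$ we get $k,k'\ge2$. Otherwise one of $k,k'$ is at least $3$ and the other is at least $1$.
\end{itemize}
It is therefore enough to check the identity on $W^\circ$ and on $\Omega$.

On $W^\circ$ the complex $\cH'$ is a local system in degree $2$, so we may check at a general point. There both $\sff_j\se_i$ and $\se_i\sff_j$ equal $\mathrm{id}\boxtimes\se\boxtimes\sff$ by factorization. The scalar term restricts to zero, being supported on the diagonal.

On $\Omega$ the class $\se_i\sff_i$ vanishes, because it is supported where $x'$ is a defect point of $z$. The class $\sff_i\se_i$ restricts to $\sff_i\circ\mathrm{can}\circ\se_i$, since $\iota_i|_\Omega$ is locally a closed embedding. By translation invariance we may shrink $\Omega$ to a neighbourhood of $\Omega\cap\{x=0\}$ which $\iota_i$ embeds as a closed subset of an analytic open set $O\subset Z^\beta$. We choose these sets invariant under the maximal compact subgroup of $\TT$, which has the same equivariant cohomology.

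By Theorem~\ref{T:loc}(3) and factorization, $\Div\Phi^\beta=\sum d_j\partial_j$. (Outer defects occur in codimension at least two.) If $O$ is small enough, this divisor splits on $O$ as $d_iD+D'$. Here $D$ consists of the points with a defect near $x$. In a chart $Z^\alpha\times Z^{\gamma_i}$ it is the pull-back of the divisor of \S\ref{SS:basic}, while $D'$ is the pull-back of $\Div\Phi^\alpha$. In particular $D'|_\Omega=\Div\Phi^\alpha$. The function $\Phi^\alpha$ has weight $(a,\alpha)+\hbar(\alpha,\alpha)/2$. Hence on $\Omega$,
\[
c_1(D)=\frac{(a+\hbar\alpha,\gamma_i)+\hbar(\gamma_i,\gamma_i)/2}{d_i}=n_i^2\big(h_i(a+\hbar\alpha)+\hbar\big).
\]
The complexes $i_D^*\IC^\beta[-2]$ and $i_D^!\IC^\beta$ are supported on $\Omega$, and $\se_i\sff_i$ is an isomorphism between them. They are shifted IC sheaves of rank one, so $\kappa_D$ is a scalar multiple of $\se_i\sff_i$. Evaluating at a general point and using \eqref{E:norm}, we find that the scalar is $n_i^2$. Therefore $\sff_i\circ\mathrm{can}\circ\se_i=c_1(D)/n_i^2$, which proves \eqref{E:comm}.

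\subsection{Step 3}
For a locally closed $S\subset\cF^\alpha$ write $V(S)=H^0_c(S,\IC^\alpha)$. By \eqref{E:top} there is no higher cohomology. So for $S'$ open in $S$ the sequence
\begin{equation}\label{E:exact}
V(S')\to V(S)\to V(S\setminus S')\to0
\end{equation}
is exact. Restricting $\se_i$ to the central fibres gives maps $E_i:V(\cF^{\alpha-\gamma_i})\to V(\cF^\alpha)$.

\begin{Prop}\label{P:gen}
For $\alpha\ne0$ the space $V(\cF^\alpha)$ is spanned by the images of the $E_i$.
\end{Prop}

\begin{proof}
By \eqref{E:top}, $V(\cF^\alpha)$ is a quotient of $V(\cM^\alpha\cap\cF^\alpha)$. The latter is the top cohomology of a local system, so it is spanned by classes coming from dense open subsets of the irreducible components. By Lemma~\ref{L:crystal}(3) it suffices to prove the following statement: for $k\ge1$, the image of $V(\{\eps_i\ge k\})$ in $V(\cF^\alpha)$ lies in the image of $E_i$. We use descending induction on $k$.

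Put $\alpha'=\alpha-k\alpha_i$, and let $\mathrm{pr}:\cF^\alpha_{i,k}\to\cF_{i,0}^{\alpha'}$ be the projection of Lemma~\ref{L:crystal}(1). The restriction of $\IC^\alpha$ to a fibre $\{f_0\}\times\cF^{k\alpha_i}$ is constructible for a conic stratification. So its cohomology with compact supports is its costalk at $(f_0,0)$.

Near this point $\IC^\alpha\simeq\psi^*\IC^{k\alpha_i}[2|\alpha'|]$, with $\psi$ as in Lemma~\ref{L:crystal}(2). Indeed, the two rank one local systems live on the complement of the same hypersurface in a ball, and both have monodromy $\zeta_i$ around it. Thus the stalk of $\mathrm{pr}_!\IC^\alpha$ at $f_0$ is $H^*_c(\cF^{k\alpha_i},\IC^{k\alpha_i})[2|\alpha'|]$.

If $n_i$ does not divide $k$, these stalks vanish. Then $V(\cF^\alpha_{i,k})=0$, and \eqref{E:exact} gives the inductive step.

Let $k=ln_i$. Composing $l$ copies of $\se_i$ gives a morphism $\iota_*(\IC^{\alpha'}\boxtimes\CC_{\BA^l})\to\IC^\alpha$. It is nonzero at a general point of its support, by factorization. Since $\psi$ is a submersion preserving defects, near $(f_0,0)$ this morphism is the pull-back of a nonzero germ as in Lemma~\ref{L:trace}. By that lemma it induces an isomorphism
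\[
\IC^{\alpha'}|_{\cF^{\alpha'}_{i,0}}\xrightarrow{\ \sim\ }\mathrm{pr}_!\big(\IC^\alpha|_{\cF^\alpha_{i,k}}\big).
\]
Adding $k\alpha_i\cdot0$ raises $\eps_i$ by $k$, so we have a commutative square
\[
\begin{array}{ccc}
V(\cY_i^{\alpha'}\cap\cF^{\alpha'})&\xrightarrow{\ E_i^l\ }&V(\{\eps_i\ge k\})\\
\downarrow&&\downarrow\\
V(\cF^{\alpha'}_{i,0})&\xrightarrow{\ \ \sim\ \ }&V(\cF^\alpha_{i,k}).
\end{array}
\]
By \eqref{E:exact} the left arrow is onto, and the kernel of the right arrow comes from $V(\{\eps_i\ge k+1\})$. This completes the induction.
\end{proof}

By Proposition~\ref{P:sym}, $H^*_{c,\TT}(\cF^\alpha,\IC^\alpha)=V(\cF^\alpha)\otimes\cA$. The maps
\[
H^*_{c,\TT}(\cF^\alpha,\IC^\alpha)\to H^*_\TT(\cF^\alpha,\IC^\alpha)\leftarrow H^*_\TT(Z^\alpha,\IC^\alpha)
\]
commute with the $E_i$ and become isomorphisms over $\cK$. Hence $1\in\IH^0_\zeta$ generates $\IH_\zeta$ under the $e_i$, and the same is true for $\zeta^{-1}$.

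By Step 2, both spaces are modules over the Lie algebra defined by the Chevalley relations of $\chg_\zeta$ without the Serre relations. A proper submodule of $\IH_\zeta$ is graded and has no component in degree $0$. Its orthogonal complement is then a submodule of $\IH_{\zeta^{-1}}$ containing $1$, hence all of $\IH_{\zeta^{-1}}$. So $\IH_\zeta$ is irreducible. An irreducible module with lowest weight $\lambda$ is unique, and therefore $\IH_\zeta\simeq M(\lambda)$. In particular the action factors through $\chg_\zeta$. This proves part (3), and with it Corollary~\ref{C:stalk}.

\subsection{Step 4}\label{SS:whit}
We have $H^*(Z^\alpha,\IC^\alpha)=H^*(\BA^\alpha,s^*\IC^\alpha)$, and $s^*\IC^\alpha$ is the Verdier dual of the sheaf of Proposition~\ref{P:sym} for $\zeta^{-1}$. Its summands with $r$ factors lie in degree $-2r$. The largest value is $r=\hgt\alpha$, attained only when each $\beta_k$ is one of the $\gamma_i$.

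Since the $N_{\gamma_i}$ are lines, the lowest cohomology sheaf of $s^*\IC^\alpha$ is the constant sheaf on the affine space of divisors $\sum\gamma_{i_k}x_k$. Thus the lowest cohomology group, ordinary or equivariant, is a line in degree $-2\hgt\alpha$.

Let $1_\zeta^{\gamma_i}$ be the class with $\sff(1_\zeta^{\gamma_i})=1$. Let $1^\alpha_\zeta$ be the class whose stalk at a general divisor $\sum\gamma_{i_k}x_k$ is $\bigotimes1_\zeta^{\gamma_{i_k}}$. The class $F_i1_\zeta^{\alpha+\gamma_i}$ again has the lowest possible degree. Where $x\notin\pi(z)$ we have $\sff_i=\mathrm{id}\boxtimes\sff$, so this class has the same general stalk as $1^\alpha_\zeta$. Hence $f_i1_\zeta^{\alpha+\gamma_i}=1_\zeta^\alpha/\hbar$, which proves part (4).

\subsection{Step 5}
Let $\xi$ be an iterated commutator of $e_{i_1},\dots,e_{i_l}$. The same expression in the morphisms $\se_{i_k}$, the $k$-th one acting at the point $x_k$, is a morphism $\IC^\alpha\boxtimes\CC_{\BA^l}\to\iota^!\IC^\beta$.

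By $(*)$ and factorization, two morphisms $\se_i,\se_j$ commute wherever their points are distinct. Near a point off the main diagonal $\Delta\subset\BA^l$, the $\se_{i_k}$ therefore split into two nonempty families that commute with each other. So the iterated commutator vanishes there. By $(*)$ it vanishes on the whole complement of $Z^\alpha\times\Delta$, and hence it factors through $\IC^\alpha\boxtimes\CC_\Delta$.

On the line $\Delta$ the class $\hbar$ has compact support. Consequently $\hbar\xi$ preserves $\bigoplus H^*_{c,\TT}(Z^\alpha,\IC^\alpha)$, and this lattice contains all the vectors $(\hbar\xi_1)\cdots(\hbar\xi_r)v_\lambda$. The $e_i$ have cohomological degree $0$. By the PBW theorem these vectors span a free graded module isomorphic to $\Sym(\chn_\zeta[-2])\otimes\cA$. The whole lattice is isomorphic to $\Sym(N[-2])\otimes\cA$. The two have the same finite dimension in each weight and degree, so they coincide.

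The statement about $H_\TT^*$ follows from the duality of \S\ref{SS:equiv}. Theorem~\ref{T:main} is proved.\qed

\section{Proof of Theorem~\ref{T:loc}}\label{S:loc}

\subsection{Reduction to two points}
Let $\cM^\alpha_\circ\subset\cM^\alpha$ be the locus where $\prod Q_i$ has simple roots. By factorization, the $(Q_i,R_i)$ identify it with the complement in $\BA^{2|\alpha|}$ of the irreducible hypersurfaces defined by $\Phi_i$, $\Phi_{ij}$ and $\disc Q_i$. (We omit those of these functions that are constant.) So its rank one local systems are uniquely of the form
\begin{equation}\label{E:general}
\bigotimes\sK_{\zeta_i}(\Phi_i)\otimes\bigotimes\sK_{\eta_{ij}}(\Phi_{ij})\otimes\bigotimes\sK_{\eta_i}(\disc Q_i).
\end{equation}
By (Z2) and (Z3), the fibres of $\pi$ on $\cM^\alpha$ have dimension $|\alpha|$. Hence each component of the divisor $\cM^\alpha\setminus\cM^\alpha_\circ$ dominates a diagonal hypersurface in $\BA^\alpha$. By factorization, the orders of vanishing along these components can be computed in the case $|\alpha|=2$.

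\subsection{Transversal discs}
For $\alpha=2\alpha_i$ the divisor is the discriminant. The family $R_i/Q_i=1/(x^2-t)$ is transversal to it, and $\Phi_i$ is constant on this family.

Let $\alpha=\alpha_i+\alpha_j$ with $i\neq j$, and put $m=-c_{ji}$. Consider the family
\[
f_t=u_i\Big(\frac1x\Big)\,u_j\Big(\frac{x^m}{x-t}\Big).
\]
The vector $u_i(1/x)v_j'$ has a pole of order exactly $m$. So $xf_tv_i$ and $(x-t)f_tv_j$ are regular and nowhere zero, and $f_t\in\cM^\alpha$ for all $t$. On this family
\[
\Phi_i=1,\qquad\Phi_j=t^m,\qquad\Phi_{ij}=\pm t .
\]
By Lemma~\ref{L:crystal}(1) and (3), each component of $\cM^\alpha\cap\cF^\alpha$ has a dense $H$-orbit, passing through $f_{t=0}$ or through the analogous point with $i$ and $j$ exchanged. Thus our families meet every component of $\cM^\alpha\setminus\cM_\circ^\alpha$ transversally at a smooth point.

\subsection{End of the proof}
It follows that \eqref{E:general} extends to $\cM^\alpha$ if and only if $\eta_i=1$ and $\eta_{ij}=\zeta_i^{c_{ij}}=\zeta_j^{c_{ji}}$. This proves (1), and it proves (2) for local systems of rank one. Since $d_jm+(\alpha_i,\alpha_j)=0$, the function $\Phi^\alpha$ has neither zeros nor poles along these divisors. This proves (3).

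It remains to show that $\pi_1(\cM^\alpha)$ is abelian. It is a quotient of $\pi_1(\cM^\alpha_\circ)$, and $\cM_\circ^\alpha$ is a bundle of tori over the complement of the diagonals in $\BA^\alpha$. The fundamental group of this complement is normally generated by meridians. The meridians lift to the boundaries of the discs above, which are contractible in $\cM^\alpha$. So $\pi_1(\cM^\alpha)$ is a quotient of the fundamental group of a torus.\qed

\end{document}
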